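\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hG}{\hat G}
\newcommand{\eps}{\varepsilon}

\title{Shot-down stable processes in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J45, 60J76, 31B25, 35R09}
\keywords{shot-down process, fractional Laplacian, Green function, Lipschitz domain, John domain}

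\begin{document}

\begin{abstract}
We study the isotropic $\alpha$-stable process annihilated at the first jump whose line segment leaves a bounded domain. We give sharp estimates of its Green function in all Lipschitz domains and, more generally, in inner uniform domains in which every point sees a fixed volume. For John domains we find a necessary and sufficient condition for comparability with the Green function of the killed process. Comparability holds in all $C^{1,\omega}$ domains if and only if $\int_0^1\omega(t)^{1+\alpha}\,dt/t<\infty$, and it fails at re-entrant corners. Two examples show that neither the visibility assumption nor the John condition can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $D\subset\Rd$ be a bounded domain, that is, a nonempty bounded connected open set, and let $X$ be the isotropic $\alpha$-stable L\'evy process, $0<\alpha<2$. There are two natural moments at which $X$ may be said to leave $D$:
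$$\tau_D=\inf\{t>0: X_t\notin D\},\qquad \sigma_D=\inf\{t>0:[X_{t-},X_t]\not\subset D\},$$
where $[w,z]$ is the line segment from $w$ to $z$. Annihilating $X$ at $\tau_D$ gives the \emph{killed} process, with Green function $G_D$. Annihilating it at $\sigma_D$ gives the \emph{shot-down} process of Bogdan, Jastrz\c{e}bski, Kassmann, Kijaczko and Pop\l{}awski \cite{SD}, with Green function $\hG_D\le G_D$. The latter process survives a jump from $w$ only if it lands in the visible set
$$D_w=\{z\in D:[w,z]\subset D\}.$$
Write $\delta(x)=\operatorname{dist}(x,D^c)$. By the main theorem of \cite[Section 5.2]{SD}, if $D$ is of class $C^{1,1}$ and $d>\alpha$, then
\begin{equation}\label{eq:SD}
\hG_D(x,y)\approx G_D(x,y)\approx\frac{\delta(x)^{\alpha/2}\delta(y)^{\alpha/2}}{(\delta(x)\vee|x-y|\vee\delta(y))^{\alpha}}\,|x-y|^{\alpha-d}.
\end{equation}
Less regular sets, Lipschitz domains included, are left open there. For such sets \eqref{eq:SD} splits into two questions: how large is $\hG_D$, and when is it comparable with $G_D$? The purpose of this paper is to answer both.

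\smallskip

Section~\ref{sec:prel} collects the geometric and probabilistic tools. We estimate $\hG_D$ in Section~\ref{sec:sharp} and compare it with $G_D$ in Section~\ref{sec:comp}. In Section~\ref{sec:smooth} the comparison is applied to $C^1$ domains and to corners. Section~\ref{sec:ex} contains two counterexamples.

\smallskip

Here are the results. In Theorem~\ref{thm:sharp} we prove that in every bounded Lipschitz domain,
\begin{equation}\label{eq:intro}
\hG_D(x,y)\approx \PP_x(\sigma_D>|x-y|^\alpha)\,\PP_y(\sigma_D>|x-y|^\alpha)\,|x-y|^{\alpha-d}.
\end{equation}
The theorem covers all inner uniform domains with $\inf_x|D_x|>0$, for instance a slit disc, once $|x-y|$ is replaced by the inner distance. For the killed process such a factorization holds in every uniform domain. For the shot-down process it does not: in Theorem~\ref{thm:horn} it fails in a bi-Lipschitz image of a square.

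To compare the Green functions we use the quantity
\begin{equation}\label{eq:Lambda}
\Lambda(x,r)=\frac1{\E_x\tau_D}\int_{D\cap B(x,r)}\int_{D\setminus D_w}G_D(x,w)\,\nu(z-w)\,\E_z\tau_D\,dz\,dw,
\end{equation}
where $\nu$ is the density of the L\'evy measure of $X$. It involves only the killed process and the geometry of $D$. It is the expected number of forbidden jumps made from $B(x,r)$ by the Doob transform of the killed process with respect to $z\mapsto\E_z\tau_D$. In Theorem~\ref{thm:john} we show that for every John domain,
$$\hG_D\approx G_D\quad\Longleftrightarrow\quad \E_x\sigma_D\approx\E_x\tau_D\quad\Longleftrightarrow\quad\Lambda\text{ is bounded}.$$
An outward cusp shows that the John condition cannot be omitted (Proposition~\ref{prop:cusp}). Theorem~\ref{thm:exp} is a quantitative version. For Lipschitz domains, among others, it gives
$$1+\log\frac{G_D(x,y)}{\hG_D(x,y)}\approx1+\Lambda(x,|x-y|)+\Lambda(y,|x-y|).$$

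These criteria determine how much smoothness comparability requires. By Theorem~\ref{thm:omega}, it holds in all $C^{1,\omega}$ domains if and only if
$$\int_0^1\omega(t)^{1+\alpha}\,\frac{dt}t<\infty.$$
Thus it holds in all $C^{1,\mathrm{Dini}}$ domains and beyond, but not in all $C^1$ domains. In a polygon it holds only if the polygon is convex (Corollary~\ref{cor:corner}).

Approximate factorizations of Green functions in Lipschitz domains go back to Bogdan \cite{B} for the Laplacian and to Jakubowski \cite{J} for the killed stable process; see also Hansen \cite{H}. The use of survival probabilities in \eqref{eq:intro}, and the splitting in the proof of Proposition~\ref{prop:upper}, are taken from Bogdan, Grzywny and Ryznar \cite{BGR}. The cut-off argument in Lemma~\ref{lem:surv} comes from \cite{BKK}, and Lemma~\ref{lem:harnack} is a version of the Harnack lower bound of \cite[Section 5.1]{SD}. Factorization under critical killing potentials was proved in \cite{CKSV}, but there the jump kernel keeps its full size. Here it vanishes on an irregular set, and we have no boundary Harnack principle to start from.

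Exponential bounds in terms of the first perturbation term are known for Schr\"odinger operators, see Grigor'yan and Hansen \cite{GH} and Frazier, Nazarov and Verbitsky \cite{FNV}. They suggested the form of Theorem~\ref{thm:exp}. Comparability of Green functions under non-local perturbations was studied in \cite{KL,GR}, under Kato-type or integrability assumptions. At a corner, shooting down is scale invariant and is not a small perturbation. Quadratic forms with a visibility constraint were introduced by Kassmann and Wagner \cite{KW}.

We do not estimate the heat kernel of the shot-down process, and we have no criterion for comparability outside the class of John domains.

\section{Preliminaries}\label{sec:prel}

Throughout, $0<\alpha<2$ and $d\ge2$; on the line every domain is convex, so $\sigma_D=\tau_D$. We fix a bounded domain $D$ and let $R=\operatorname{diam}D$. The letters $c,C$ denote positive constants which may change from line to line. They depend only on $d,\alpha,D$ and on the parameters shown as subscripts. We write $f\approx g$ if $cg\le f\le Cg$. Sets and functions are Borel, and functions on $D$ are extended by zero.

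The process $X$ has L\'evy density $\nu(z)=\mathcal A_{d,\alpha}|z|^{-d-\alpha}$ and transition density $p_t$. We recall, see \cite[Sections 1 and 2]{BGR}, that
\begin{gather}
p_{r^\alpha}(z)\approx r^\alpha(r+|z|)^{-d-\alpha},\qquad G_{B(0,2r)}(x,y)\approx|x-y|^{\alpha-d}\quad\text{for }x,y\in B(0,r),\label{eq:basic}\\
\E_x\tau_{B(0,r)}=c_{d,\alpha}(r^2-|x|^2)^{\alpha/2}\quad\text{for }|x|<r.\label{eq:getoor}
\end{gather}
The one-dimensional case of \eqref{eq:getoor} gives the mean exit time of a slab. The \emph{L\'evy system} is the following identity, valid for stopping times $S$ and for $f\ge0$ vanishing on the diagonal:
$$\E_x\sum_{0<t\le S}f(X_{t-},X_t)=\E_x\int_0^S\!\int_{\Rd}f(X_t,z)\,\nu(z-X_t)\,dz\,dt.$$

\subsection{Domains}

The \emph{inner distance} $\rho(x,y)$ is the infimum of the diameters of curves joining $x$ and $y$ in $D$. It is a metric, $|x-y|\le\rho(x,y)\le R$, and $\rho(x,y)=|x-y|$ if $y\in D_x$.

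\begin{definition}
The domain $D$ is \emph{John} if there are $x_0\in D$ and $M\ge1$ such that each $x\in D$ is joined to $x_0$ by a curve $\gamma_x$, parametrized by arc length from $x$, with $\delta(\gamma_x(t))\ge t/M$. It is \emph{inner uniform} if there is $M\geq 1$ such that any $x,y\in D$ are joined in $D$ by a curve of length at most $M\rho(x,y)$, along which $M\delta$ is at least the arc length to the nearer endpoint. It is \emph{uniform} if, in addition, $\rho(x,y)\approx|x-y|$.
\end{definition}

Bounded Lipschitz domains are uniform, and bounded inner uniform domains are John. Let $D$ be John, and put $\gamma_x(t)=x_0$ after the curve has ended. For $x\in D$ and $0<r\le R$ we define
$$A(x,r)=\gamma_x(r/6),\qquad Z(x,r)=B(A(x,r),\eta r/2),\qquad \eta=\frac1{6M}\wedge\frac{\delta(x_0)}R.$$
Then $\delta(A(x,r))\ge\eta r$ and $Z(x,r)\subset D\cap B(x,r/4)$.

Two points are \emph{$L$-linked at scale $r$} if they are joined by a curve of length at most $Lr$ on which $\delta\ge r/L$. We omit $L$ when it depends only on $D$ and on parameters already fixed. The following facts are immediate from the definitions.
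\begin{itemize}
\item[(L1)] The points of $Z(x,r)\cup Z(x,r/2)$ are mutually linked at scale $r$. If $\delta(x)\ge r$, they are also linked with $x$.
\item[(L2)] If $r\ge R/2$, the points of $Z(x,r)\cup Z(y,r)$ are mutually linked at scale $r$.
\item[(L3)] If $D$ is inner uniform, $\delta(x)\wedge\delta(y)\ge r/L$ and $\rho(x,y)\le Lr$, then $x$ and $y$ are $C_L$-linked at scale $r$.
\end{itemize}

\begin{lemma}\label{lem:layer}
If $D$ is John, $r\le R$ and $0<\eps<1/2$, then the set $E=\{z\in D\cap B(x,r):\delta(z)<\eps r\}$ satisfies $|E|\le Cr^d/\log(1/\eps)$.
\end{lemma}

\begin{proof}
For $t=2^{-k}r\in[\eps r,r]$ let $E_t=\{y\in B(x,2r):\eta t/2\le\delta(y)\le2t\}$. If $z\in E$, then $Z(z,t)\subset E_t\cap B(z,t)$. By Fubini's theorem,
$$ct^d|E|\le\int_E|E_t\cap B(z,t)|\,dz\le Ct^d|E_t|.$$
The sets $E_t$ have bounded overlap, so the claim follows by summing over $t$.
\end{proof}

\subsection{Green functions}

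Let $U(z)=\int_0^\infty p_t(z)\,dt=c|z|^{\alpha-d}$. For a bounded open set $O$, $x\in O$ and $y\ne x$, Hunt's formula reads
\begin{equation}\label{eq:hunt}
\hG_O(x,y)=U(x-y)-\E_xU(X_{\sigma_O}-y),
\end{equation}
and likewise for $G_O$ and $\tau_O$; see \cite[Section 2.1]{SD}. On the diagonal we let both functions be infinite. They are the occupation densities of the two processes, they increase with $O$, and $0\le\hG_O\le G_O$, with $\hG_O=G_O$ for convex $O$. Both are symmetric. For $\hG_O$ this is proved in \cite[Section 2.4]{SD} by reversing the stable bridge, an argument which uses no regularity of $O$.

Let $K_O(w,z)=\nu(z-w)$ if $w,z\in O$ and $[w,z]\not\subset O$, and $K_O(w,z)=0$ otherwise. With the usual composition of kernels,
\begin{equation}\label{eq:pert}
G_O=\hG_O+\hG_OK_OG_O=\hG_O+G_OK_O\hG_O .
\end{equation}
Indeed, \eqref{eq:hunt} and the strong Markov property give
$$G_O(x,y)-\hG_O(x,y)=\E_x[\sigma_O<\tau_O;G_O(X_{\sigma_O},y)].$$
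By quasi-left continuity, on $\{\sigma_O<\tau_O\}$ the path stays in a compact subset of $O$ until after $\sigma_O$. So $\sigma_O$ is the time of the first jump with $K_O(X_{t-},X_t)>0$, and the L\'evy system yields the first equality. The second follows by symmetry.

\smallskip

Up to the end of Section~\ref{sec:sharp} we treat the two processes together. We let $T$ be $\sigma_D$ or $\tau_D$, and $\cG$ the corresponding Green function. \emph{If $T=\tau_D$, then $\rho$ is to be read as the Euclidean distance, $D_w$ as $D$, and $x,y$ are called $L$-linked at scale $r$ whenever $\delta(x)\wedge\delta(y)\ge r/L$ and $|x-y|\le Lr$.}

By a \emph{potential} we mean a positive multiple of $\cG(\cdot,y)$ or of $\cG f$, where $f\ge0$. For every potential $v$ and stopping time $S$,
\begin{equation}\label{eq:super}
v(x)\ge\E_x[S<T;v(X_S)].
\end{equation}
In fact, for $v=\cG(\cdot,y)$ the two sides differ by $U(x-y)-\E_xU(X_{S\wedge T}-y)\ge0$.

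Let $\tau=\tau_{B(x,r)}$ and $X_0=x$. Then $\sigma_D\wedge\tau=\sigma_O$, where $O$ is the component of $D\cap B(x,r)$ containing $x$. So for either choice of $T$ we have $\rho(x,X_t)\le2r$ for $t<T\wedge\tau$. Since $G_O(x,y)=0$ for $y\notin\overline O$, we also get
\begin{equation}\label{eq:mvp}
\cG(x,y)=\E_x[\tau<T;\cG(X_\tau,y)]\qquad\text{if }\rho(x,y)>2r.
\end{equation}

\begin{lemma}\label{lem:dom}
Let $v$ be a potential and $f\ge0$. If $\cG f\le v$ on $\{f>0\}$, then $\cG f\le v$ on $D$. In particular, if $E\subset D$ lies in a ball of radius $r$, then
\begin{equation}\label{eq:glue}
v\ge c\,r^{-\alpha}\,\cG\1_E\,\inf_Ev.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the entrance time of a compact set $F\subset\{f>0\}$. By \eqref{eq:super}, $\cG(f\1_F)(x)=\E_x[S<T;\cG(f\1_F)(X_S)]\le v(x)$. We then exhaust $\{f>0\}$ by such sets. For \eqref{eq:glue} note that $\cG\1_E\le U*\1_E\le Cr^\alpha$.
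\end{proof}

\begin{lemma}\label{lem:harnack}
If $x$ and $y$ are $L$-linked at scale $r$, then $\cG(x,y)\ge c_Lr^{\alpha-d}$. If $x$ is $L$-linked at scale $r$ with every point of a set $E$, and $|E|\ge r^d/L$, then $v(x)\ge c_L\inf_Ev$ for every potential $v$.
\end{lemma}

\begin{proof}
The second claim follows from the first and \eqref{eq:glue}. Let $t=r/(4L)$.

Suppose $T=\sigma_D$. Choose points $y=z_0,\dots,z_n=x$ on the linking curve, with $|z_i-z_{i+1}|\le t$ and $n\le C_L$. By \eqref{eq:basic}, $\hG_D\ge G_{B(z_i,4t)}\ge ct^{\alpha-d}$ on $B(z_i,2t)^2$. Hence $v=\hG_D(\cdot,y)$ is at least $ct^{\alpha-d}$ on $B(z_0,t)$, and \eqref{eq:glue} gives $\inf_{B(z_{i+1},t)}v\ge c\inf_{B(z_i,t)}v$ for each $i$.

Suppose $T=\tau_D$. If $|x-y|<2t$, we use \eqref{eq:basic}. Otherwise the balls $B=B(x,t)$ and $B'=B(y,t)$ are disjoint, and the L\'evy system gives
\begin{equation}\label{eq:onejump}
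G_D(x,y)\ge\int_B\int_{B'}G_B(x,w)\nu(z-w)G_{B'}(z,y)\,dz\,dw\ge ct^{2\alpha}|x-y|^{-d-\alpha}.
\end{equation}
This is at least $c_Lr^{\alpha-d}$.
\end{proof}

\subsection{Survival and hitting}

For $x\in D$ and $r>0$ we define
$$h(x,r)=r^{-\alpha}\E_x[T\wedge r^\alpha],\qquad s(x)=\E_xT,\qquad m(x,r)=\sup_{B(x,r)}s.$$
The function $h(x,r)\le1$ is nonincreasing in $r$, while $r^\alpha h(x,r)$ is nondecreasing. So $h(x,2r)\approx h(x,r)$, which we use without comment. If $\delta(x)\ge r/L$, then $h(x,r)\ge c_L$. The constants in the next two lemmas depend only on $d$ and $\alpha$.

\begin{lemma}\label{lem:surv}
Let $x\in D$, $r>0$ and $\tau=\tau_{B(x,r)}$. Then
$$r^\alpha\PP_x(\tau<T)\le C\,\E_x[T\wedge\tau],\qquad \E_x[T\wedge\tau]\approx r^\alpha h(x,r)\approx\cG\1_{B(x,r)}(x).$$
\end{lemma}

\begin{proof}
Take a smooth $\varphi\ge0$ with $\varphi(x)=0$, $\varphi=1$ outside $B(x,r)$ and $|\Delta^{\alpha/2}\varphi|\le Cr^{-\alpha}$. By Dynkin's formula, $\PP_x(\tau<T)\le\E_x\varphi(X_{T\wedge\tau})\le Cr^{-\alpha}\E_x[T\wedge\tau]$. Therefore
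$$\E_x[T\wedge r^\alpha]\le\E_x[T\wedge\tau]+r^\alpha\PP_x(\tau<T)\le C\E_x[T\wedge\tau]\le C\cG\1_{B(x,r)}(x).$$
By the Markov property at time $r^\alpha$,
\[\cG\1_{B(x,r)}(x)\le\E_x[T\wedge r^\alpha]+Cr^\alpha\PP_x(T>r^\alpha)\le C\E_x[T\wedge r^\alpha].\qedhere\]
\end{proof}

\begin{lemma}\label{lem:hit}
Let $S$ be the entrance time of a compact set $F\subset D\cap B(x,3r)$, and let $\tau=\tau_{B(x,r/2)}$. Then
$$\PP_x(S\le\tau,\ S<T)\ge c\,r^{-d-\alpha}\,\E_x\int_0^{T\wedge\tau}|F\cap D_{X_t}|\,dt.$$
\end{lemma}

\begin{proof}
Let $P$ be the left-hand side and $g(w)=r^{-d-\alpha}|F\cap D_w|\le Cr^{-\alpha}$. Up to time $S\wedge T\wedge\tau$ there is at most one jump from a point $w$ to $F\cap D_w$, and if it occurs, then $S\le\tau$ and $S<T$. By the L\'evy system, $P\ge c\,\E_x\int_0^{S\wedge T\wedge\tau}g(X_t)\,dt$. By the strong Markov property, the rest of the integral over $[0,T\wedge\tau)$ has expectation at most $CPr^{-\alpha}\sup_y\E_y\tau\le CP$.
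\end{proof}

\section{Sharp estimates of the Green function}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $D$ be a bounded inner uniform domain such that
\begin{equation}\label{eq:vis}
\inf_{x\in D}|D_x|>0.
\end{equation}
Then, for distinct $x,y\in D$,
\begin{equation}\label{eq:sharp1}
\hG_D(x,y)\approx\PP_x\big(\sigma_D>\rho(x,y)^\alpha\big)\,\PP_y\big(\sigma_D>\rho(x,y)^\alpha\big)\,\rho(x,y)^{\alpha-d}.
\end{equation}
If $D$ is also uniform, then \eqref{eq:intro} holds, and with $\hat s(x)=\E_x\sigma_D$,
\begin{equation}\label{eq:sharp2}
\hG_D(x,y)\approx\frac{\hat s(x)\,\hat s(y)}{\big(\sup_{B(x,|x-y|)}\hat s\big)^2}\,|x-y|^{\alpha-d}.
\end{equation}
In particular, all these estimates hold in every bounded Lipschitz domain.
\end{theorem}

When $\hat s\approx\delta^{\alpha/2}$, the right-hand side of \eqref{eq:sharp2} is comparable to that of \eqref{eq:SD}. The proof of the theorem ends this section. On the way we obtain the same estimates for the killed process in John domains. Those are essentially known \cite{J,H,BGR}, and we record them for later use.

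\subsection{The upper bound}

This half of the estimate needs no regularity.

\begin{proposition}\label{prop:upper}
In every bounded domain, $\cG(x,y)\le Ch(x,r)h(y,r)r^{\alpha-d}$, where $r=\rho(x,y)$.
\end{proposition}

\begin{proof}
We first check that $\cG(x,y)\le Cr^{\alpha-d}$. This is clear if $|x-y|\ge r/6$. Otherwise it follows from \eqref{eq:mvp} for the ball $B(x,r/3)$, because $|X_\tau-y|\ge r/6$.

Now let $\tau=\tau_{B(x,r/8)}$ and $Y=\{z\in D:\rho(z,y)<r/2\}\subset B(y,r)$. If $\tau<T$ and $X_\tau\in Y$, then the last jump is a permitted one, so
$$|X_\tau-X_{\tau-}|=\rho(X_{\tau-},X_\tau)\ge r-r/4-r/2=r/4.$$
By \eqref{eq:mvp}, the L\'evy system and Lemma~\ref{lem:surv},
\begin{align*}
\cG(x,y)&\le\PP_x(\tau<T)\sup_{z\notin Y}\cG(z,y)+Cr^{-d-\alpha}\E_x[T\wedge\tau]\int_Y\cG(z,y)\,dz\\
&\le Ch(x,r)\Big(\sup_{z\notin Y}\cG(z,y)+h(y,r)r^{\alpha-d}\Big).
\end{align*}
By the first step, $\cG(x,y)\le Ch(x,r)r^{\alpha-d}$ for all pairs $x,y$. By symmetry and the monotonicity of $h$, the supremum above is then at most $Ch(y,r)r^{\alpha-d}$.
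\end{proof}

\subsection{The lower bound}

In the rest of this section we assume that
\begin{itemize}
\item[(H)] either $T=\sigma_D$ and $D$ is inner uniform and satisfies \eqref{eq:vis}, or $T=\tau_D$ and $D$ is John.
\end{itemize}
In both cases the conclusion of (L3) holds.

\begin{lemma}\label{lem:deep}
There is $\eps_0>0$ with the following property. For $x\in D$ and $r\le R$ let $F(x,r)=\{z\in D:\rho(x,z)\le2r,\ \delta(z)\ge\eps_0r\}$. Then $\PP_x(T>r^\alpha)\approx h(x,r)$, and every potential $v$ satisfies
\begin{equation}\label{eq:deep}
v(x)\ge c\,h(x,r)\inf_{F(x,r)}v.
\end{equation}
\end{lemma}

\begin{proof}
We have $|D_w\cap B(w,r)|\ge cr^d$ for all $w\in D$. For $T=\tau_D$ the set contains $Z(w,r)$. For $T=\sigma_D$ it contains $w+(r/R)(D_w-w)$, since $D_w$ is star-shaped about $w$, and we use \eqref{eq:vis}. By Lemma~\ref{lem:layer} we can choose $\eps_0$ so that $\delta\ge\eps_0r$ on at least half of this set. Then $|F(x,r)\cap D_w|\ge cr^d$ whenever $\rho(x,w)\le r$.

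Let $S$ be the entrance time of the compact set $F(x,r)$. Lemmas~\ref{lem:hit} and~\ref{lem:surv} give $\PP_x(S<T)\ge ch(x,r)$, and \eqref{eq:deep} follows from \eqref{eq:super}. After time $S$ the process stays in $B(X_S,\eps_0r)$ for a time $r^\alpha$ with probability at least $c$. So $\PP_x(T>r^\alpha)\ge ch(x,r)$. The reverse bound is Markov's inequality.
\end{proof}

\begin{proposition}\label{prop:fact}
We have $\cG(x,y)\approx h(x,r)h(y,r)r^{\alpha-d}$, where $r=\rho(x,y)$. Furthermore, there is $\beta\in(0,\alpha)$ such that
\begin{equation}\label{eq:beta}
h(x,t)\le C(r/t)^{\alpha-\beta}h(x,r),\qquad x\in D,\quad 0<t\le r\le R.
\end{equation}
\end{proposition}

\begin{proof}
By (L3) and Lemma~\ref{lem:harnack}, $\cG\ge cr^{\alpha-d}$ on $F(x,r)\times F(y,r)$. Applying \eqref{eq:deep} in each variable, we get the lower bound. The upper bound is Proposition~\ref{prop:upper}.

In the same way, $\cG(x,\cdot)\ge ch(x,t)t^{\alpha-d}$ on $Z(x,t)$. The sets $Z(x,t)\setminus B(x,\eta t/4)$, $t=2^{-k}r$, have measure at least $ct^d$ and bounded overlap. So by Lemma~\ref{lem:surv} the nondecreasing function $H(t)=t^\alpha h(x,t)$ satisfies
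$$\sum_{k\ge0}H(2^{-k}r)\le C\cG\1_{B(x,r)}(x)\le CH(r).$$
Hence $H(2^{-n}r)\le H(r)/2$ for some $n$ independent of $x$ and $r$. Iteration gives \eqref{eq:beta}.
\end{proof}

\subsection{A Carleson estimate}

\begin{lemma}\label{lem:carleson}
If $T=\sigma_D$, assume also that $D$ is uniform. Let $r\le R$ and $L\ge1$. If $\delta(z)\ge r/L$, then
\begin{equation}\label{eq:carleson}
m(z,Lr)+\int_D\frac{r^\alpha s(y)}{(r+|y-z|)^{d+\alpha}}\,dy\le C_L\,s(z).
\end{equation}
For all $x\in D$ we have $m(x,Lr)\le C_Lm(x,r)$ and
\begin{equation}\label{eq:shm}
s(x)\approx h(x,r)\,m(x,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $r\le t\le R$ and $z'\in F(z,t)$. For $y\in D\cap B(z,t)$, Lemma~\ref{lem:surv}, \eqref{eq:deep} and Lemma~\ref{lem:harnack} give
$$\cG\1_{B(z,t)}(y)\le Ct^\alpha h(y,t)\le Ct^d\,\cG(y,z').$$
By Lemma~\ref{lem:dom}, the inequality between the outer terms holds for all $y\in D$. Integrating in $y$ we obtain $\int_{B(z,t)}s\le Ct^ds(z')$. We take the infimum over $z'$ and use \eqref{eq:deep} and \eqref{eq:beta}:
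$$\int_{B(z,t)}s\le Ct^d\,\frac{s(z)}{h(z,t)}\le C_Lt^d\,(t/r)^{\alpha-\beta}s(z).$$
The final bound trivially extends to $t>R$. Summation over $t=2^kr$ bounds the integral in \eqref{eq:carleson}. Next, $s(w)\le r^\alpha+p_{r^\alpha}*s(w)$ by the Markov property, and $r^\alpha\le C_Ls(z)$. Together with \eqref{eq:basic} this bounds $s(w)$ for $w\in B(z,Lr)$, and \eqref{eq:carleson} is proved. Taking $z=A(x,r)$ we get $m(x,Lr)\le C_Lm(x,r)$.

By \eqref{eq:carleson}, $s\ge cm(x,r)$ on $F(x,r)$, so \eqref{eq:deep} gives the lower bound in \eqref{eq:shm}. Let $\tau=\tau_{B(x,r)}$. By the strong Markov property and the L\'evy system,
$$s(x)\le\E_x[T\wedge\tau]\Big(1+C\int_{|y-x|\ge2r}\frac{s(y)\,dy}{|y-x|^{d+\alpha}}\Big)+\PP_x(\tau<T)\,m(x,2r).$$
By \eqref{eq:carleson} at $z=A(x,r)$, the parenthesis is at most $Cr^{-\alpha}m(x,r)$. Lemma~\ref{lem:surv} now gives the upper bound.
\end{proof}

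We shall often use the following consequences. If $|x-z|\le Lr$, then $m(x,r)\approx m(z,r)$. If also $\delta(z)\ge r/L$, then $m(x,r)\approx s(z)$. The constants here depend on $L$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Proposition~\ref{prop:fact} and Lemma~\ref{lem:deep} give \eqref{eq:sharp1}. If $D$ is uniform, we may take $r=|x-y|$ in Proposition~\ref{prop:fact}. Then \eqref{eq:intro} follows from Lemma~\ref{lem:deep}, and \eqref{eq:sharp2} from \eqref{eq:shm}. Lipschitz domains satisfy \eqref{eq:vis} by the interior cone condition.
\end{proof}

\section{Comparison with the killed process}\label{sec:comp}

From now on $\rho$, $D_w$ and the word ``linked'' have their original meaning. The symbols $h,s,m$ refer to $\tau_D$, and $\hat h,\hat s$ refer to $\sigma_D$. We abbreviate $G=G_D$, $\hG=\hG_D$ and $K=K_D$. Then \eqref{eq:Lambda} becomes
$$\Lambda(x,r)=\frac1{s(x)}\int_{B(x,r)}G(x,w)\,Ks(w)\,dw,$$
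and we let $\Lambda(x)=\Lambda(x,R)=GKs(x)/s(x)$.

\begin{theorem}\label{thm:john}
For a bounded John domain $D$ the following are equivalent:
\begin{itemize}
\item[(i)] $\hG_D(x,y)\approx G_D(x,y)$ for $x,y\in D$;
\item[(ii)] $\E_x\sigma_D\approx\E_x\tau_D$ for $x\in D$;
\item[(iii)] $\sup_{x\in D}\Lambda(x)<\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:exp}
Let $D$ be a bounded uniform domain. For distinct $x,y\in D$ let $\Lambda_{xy}=\Lambda(x,|x-y|)+\Lambda(y,|x-y|)$. Then
\begin{equation}\label{eq:explow}
\hG_D(x,y)\ge c\,e^{-C\Lambda_{xy}}\,G_D(x,y).
\end{equation}
Assume in addition, as is the case for Lipschitz domains, that
\begin{equation}\label{eq:ext}
|B(Q,r)\setminus D|\ge cr^d,\qquad Q\in\partial D,\quad 0<r\le R.
\end{equation}
Then
\begin{equation}\label{eq:expup}
\hG_D(x,y)\le C\,e^{-c\Lambda_{xy}}\,G_D(x,y).
\end{equation}
\end{theorem}

We begin by splitting $\Lambda$ into scales. Let $D$ be John, and define
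$$\mu(dw)=s(w)Ks(w)\,dw,\qquad V(x,r)=m(x,r)^2r^{d-\alpha},\qquad\theta(x,r)=\frac{\mu(B(x,r))}{V(x,r)}.$$
By Proposition~\ref{prop:fact} and Lemma~\ref{lem:carleson},
\begin{equation}\label{eq:GV}
G(x,y)\approx h(x,r)h(y,r)r^{\alpha-d}\approx\frac{s(x)s(y)}{V(x,r)},\qquad r=|x-y|.
\end{equation}
Also $2^{d-\alpha}V(x,r)\le V(x,2r)\le CV(x,r)$. Summing a geometric series under the integral, we get
\begin{equation}\label{eq:scales}
\Lambda(x,r)\approx\int_{B(x,r)}\frac{\mu(dw)}{V(x,|x-w|)}\approx\sum_{k\ge0}\theta(x,2^{-k}r).
\end{equation}

\subsection{The lower bound}

The next lemma replaces \eqref{eq:deep}. Note that $h$ in \eqref{eq:key} belongs to the killed process. The idea is that a block of scales with a small sum of $\theta$ costs only a constant factor, however long it is.

\begin{lemma}\label{lem:key}
Let $D$ be John, $x\in D$ and $r\le R$. Every potential $v$ of the shot-down process satisfies
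\begin{equation}\label{eq:key}
v(x)\ge c\,e^{-C\Lambda(x,r)}\,h(x,r)\inf_{Z(x,r)}v.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_k=2^{-k}r$, $Z_k=Z(x,r_k)$, $m_k=m(x,r_k)$, $\theta_k=\theta(x,r_k)$ and $a_k=m_k^{-1}\inf_{Z_k}v$. By (L1) and Lemma~\ref{lem:harnack},
\begin{equation}\label{eq:step}
a_{k+1}\ge ca_k.
\end{equation}
We claim that there is $\eps_1>0$ such that
\begin{equation}\label{eq:block}
a_k\ge ca_j\qquad\text{whenever}\quad j<k\quad\text{and}\quad\theta_j+\dots+\theta_k\le\eps_1.
\end{equation}
Let $O=D\cap B(x,r_j)$, $f=r_j^{-\alpha}\1_{Z_j}$, $u=G_Of$ and $\hat u=\hG_Of$. By Lemma~\ref{lem:surv} and \eqref{eq:shm}, $u\le Cs/m_j$ on $O$.

Let $F$ be the closed ball concentric with $Z_j$ of half its radius, so that $u\ge c$ on $F$. For $w\in Z_k$ we have $B(w,r_j/2)\subset B(x,r_j)$. By Lemma~\ref{lem:hit} for the killed process, $X$ started at $w$ enters $F$ before $\tau_O$ with probability at least $ch(w,r_j)$. Since $h(w,r_j)\approx s(w)/m_j\approx m_k/m_j$, we get
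\begin{equation}\label{eq:ulow}
u\ge c\,m_k/m_j\qquad\text{on }Z_k.
\end{equation}
Balls are convex, so $K_O=K$ on $O\times O$. By \eqref{eq:pert}, $0\le u-\hat u\le Cm_j^{-1}G(\1_OKs)$. Furthermore,
$$\frac{G\1_{Z_k}(y)}{|Z_k|}\le\frac{C\,m_k\,s(y)}{V(x,r_k\vee|x-y|)},\qquad y\in D.$$
This follows from Lemma~\ref{lem:surv} and \eqref{eq:shm} if $|x-y|\le r_k$, and from \eqref{eq:GV} otherwise. Therefore
$$\frac1{|Z_k|}\int_{Z_k}(u-\hat u)\le C\,\frac{m_k}{m_j}\int_O\frac{\mu(dy)}{V(x,r_k\vee|x-y|)}\le C\,\frac{m_k}{m_j}\sum_{i=j}^k\theta_i.$$
If $\eps_1$ is small, then by \eqref{eq:ulow} and Chebyshev's inequality, $\hat u\ge cm_k/m_j$ on a set $E\subset Z_k$ with $|E|\ge|Z_k|/2$. By \eqref{eq:glue}, $v\ge ca_jm_j\hG f\ge ca_jm_j\hat u\ge ca_jm_k$ on $E$. Lemma~\ref{lem:harnack} extends the last bound to $Z_k$, and \eqref{eq:block} follows.

Fix $k$ with $r_k\le\delta(x)$. Split $\{0,\dots,k\}$ greedily into blocks of consecutive integers, each of which is a singleton or has $\sum\theta_i\le\eps_1$. Any two adjacent blocks have a total sum greater than $\eps_1$. So by \eqref{eq:scales} there are at most $1+C\Lambda(x,r)$ blocks. We use \eqref{eq:block} within blocks and \eqref{eq:step} between them, and obtain $a_k\ge ce^{-C\Lambda(x,r)}a_0$. Finally, by (L1) and Lemma~\ref{lem:harnack}, $v(x)\ge ca_km_k\ge ca_ks(x)$. Since $s(x)/m_0\approx h(x,r)$, this is \eqref{eq:key}.
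\end{proof}

Applying \eqref{eq:key} in each variable, we get for $x,y\in D$ and $t\le R$,
\begin{equation}\label{eq:twice}
\hG(x,y)\ge c\,e^{-C\Lambda(x,t)-C\Lambda(y,t)}\,h(x,t)h(y,t)\inf_{Z(x,t)\times Z(y,t)}\hG.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:john}]
Integrating (i) gives (ii). If (ii) holds, then \eqref{eq:pert} yields $s\ge GK\hat s\ge cGKs$, which is (iii). These two implications hold in every bounded domain.

Assume (iii), and let $r=|x-y|$. Let $\eps>0$ be a small constant, to be fixed below. By \eqref{eq:scales}, at most $C/\eps$ of the numbers $\theta(x,2^nr)$ exceed $\eps$. So there is $t=2^nr\le R$, with $0\le n\le C/\eps$, such that $t>R/2$ or $\theta(x,2t)\le\eps$. Let $Z=Z(x,t)$ and $Z'=Z(y,t)$. In view of \eqref{eq:twice} and \eqref{eq:GV}, it suffices to show that $\hG\ge ct^{\alpha-d}$ on $Z\times Z'$.

\textbf{Case 1:} $t>R/2$. We use (L2) and Lemma~\ref{lem:harnack}.

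\textbf{Case 2:} $\theta(x,2t)\le\eps$. The balls $Z$ and $Z'$ lie in $B(x,2t)$, and $s\approx m(x,2t)$ on both. Hence the pairs $(w,z)\in Z\times Z'$ with $z\notin D_w$ form a set of measure at most $C\eps t^{2d}$. We fix $\eps$ so that this is at most $|Z||Z'|/2$. Let $S$ be the entrance time of $\overline{Z'}$, and $B=B(A(x,t),\eta t)$. For $a\in Z$ we have $B\subset D\cap B(a,t/2)$. By Lemma~\ref{lem:hit} and \eqref{eq:basic},
$$\PP_a(S<\sigma_D)\ge ct^{-d-\alpha}\int_ZG_B(a,w)\,|Z'\cap D_w|\,dw\ge c.$$
So for $b\in Z'$, \eqref{eq:super} and Lemma~\ref{lem:harnack} give $\hG(a,b)\ge c\inf_{\overline{Z'}}\hG(\cdot,b)\ge ct^{\alpha-d}$.
\end{proof}

\subsection{The upper bound}

In this subsection $D$ is uniform and satisfies \eqref{eq:ext}. Let $\kappa(w)=\int_{D^c}\nu(z-w)\,dz$. Then $\kappa\ge c\delta^{-\alpha}$ by \eqref{eq:ext}, and $G\kappa\le1$ by the L\'evy system. Put $W=Ks/s$. Since $K(w,z)=0$ for $|z-w|<\delta(w)$, \eqref{eq:carleson} gives $W\le C\delta^{-\alpha}$. Thus
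\begin{equation}\label{eq:GW}
GW\le C.
\end{equation}
In particular $\Lambda$ is finite. For $r\le R$ and $z=A(x,r)$, \eqref{eq:GV} gives $G(z,w)\ge cm(x,r)s(w)/V(x,r)$ for $w\in B(x,r)$. Therefore
\begin{equation}\label{eq:theta}
\theta(x,r)\le\frac{m(x,r)}{V(x,r)}\int_{B(x,r)}sW\le C\,GW(z)\le C_0 .
\end{equation}
The bound $\theta\le C_0$ clearly extends to $r>R$.

We are going to estimate the ratio
$$\psi(x,r)=\hat h(x,r)/h(x,r)\le1.$$
Since $\hG$ need not factorize, we use the following one-sided substitute for \eqref{eq:shm}.

\begin{lemma}\label{lem:sub}
For $x\in D$ and $0<t\le r\le R$,
$$\psi(x,r)\le C_1\,\psi(x,t)\sum_{n\ge0}2^{-n\beta}\sup_{B(x,2^nt)}\psi(\cdot,r).$$
\end{lemma}

\begin{proof}
Let $\tau=\tau_{B(x,t/2)}$. By the strong Markov property, the L\'evy system and Lemma~\ref{lem:surv},
\begin{align*}
\hat h(x,r)&\le r^{-\alpha}\E_x[\sigma_D\wedge\tau]+\E_x[\tau<\sigma_D;\hat h(X_\tau,r)]\\
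&\le C\hat h(x,t)\Big((t/r)^\alpha+\sum_{n\ge0}2^{-n\alpha}\sup_{B(x,2^nt)}\hat h(\cdot,r)\Big).
\end{align*}
The term $(t/r)^\alpha$ can be absorbed in the sum, because $\hat h(A(x,t),r)\ge c(t/r)^\alpha$. It remains to see that
$$h(y,r)\le C2^{n(\alpha-\beta)}\,\frac{h(x,r)}{h(x,t)},\qquad y\in D\cap B(x,2^nt).$$
If $2^nt>r$, this follows from $h\le1$ and \eqref{eq:beta}. Otherwise \eqref{eq:shm} gives $h(y,r)\le Cm(x,2^nt)/m(x,r)\approx h(x,r)/h(x,2^nt)$, and we use \eqref{eq:beta} again.
\end{proof}

\begin{lemma}\label{lem:qual}
For every $\eps>0$ there is $C_\eps$ such that, if $z\in D$, $r\le R$ and $\psi(z,r)\ge\eps$, then $\Lambda(z,r)\le C_\eps$.
\end{lemma}

\begin{proof}
Let $t\le r$. By Lemma~\ref{lem:sub}, $\psi(z,t)\ge c\eps$, so $\hG\1_{B(z,t)}(z)\ge c\eps t^\alpha h(z,t)$. By \eqref{eq:beta}, the ball $B(z,\xi t)$ contributes at most
$$G\1_{B(z,\xi t)}(z)\le C\xi^\beta t^\alpha h(z,t),$$
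which is less than half of this lower bound if $\xi=\xi(\eps)$ is small. On the remaining annulus, $\hG(z,\cdot)\le G(z,\cdot)\le C_\eps h(z,t)t^{\alpha-d}$. Consequently,
\begin{equation}\label{eq:onE}
\hG(z,\cdot)\ge c_\eps h(z,t)t^{\alpha-d}
\end{equation}
on a subset of $B(z,t)$ of measure at least $c_\eps t^d$. By Lemma~\ref{lem:layer} we may assume that $\delta\ge c_\eps t$ on this subset. By (L3) and Lemma~\ref{lem:harnack}, \eqref{eq:onE} then holds on $Z(w,t/2)$ for every $w\in D$ with $|w-z|=t$. Lemma~\ref{lem:key} and \eqref{eq:GV} now give
$$\hG(z,w)\ge c_\eps\,e^{-C\ell(w)}G(z,w),\qquad w\in D\cap B(z,r),$$
where $\ell(w)=\Lambda(w,|z-w|/2)$. Let $\lambda(dw)=G(z,w)Ks(w)\,dw/s(z)$, so that $\lambda(B(z,r))=\Lambda(z,r)$. By \eqref{eq:pert},
\begin{equation}\label{eq:jensen}
1\ge\frac{\hG Ks(z)}{s(z)}\ge c_\eps\int_{B(z,r)}e^{-C\ell}\,d\lambda.
\end{equation}
On the other hand, by \eqref{eq:GV},
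$$\int_{B(z,r)}\ell\,d\lambda\le C\int_{B(z,r)}\int_{B(w,|z-w|/2)}\frac{s(w)W(w)\,G(w,w')\,s(w')W(w')}{V(z,|z-w|)}\,dw'\,dw.$$
Here $w'\in B(z,2r)$ and $V(z,|z-w|)\approx V(z,|z-w'|)$. We use the inequality $2s(w)s(w')\le s(w)^2+s(w')^2$, the symmetry of $G$ and \eqref{eq:GW}, and then \eqref{eq:theta}:
$$\int_{B(z,r)}\ell\,d\lambda\le C\int_{B(z,2r)}\frac{\mu(dw)}{V(z,|z-w|)}\le C\Lambda(z,r)+C.$$
If $\Lambda(z,r)\ge1$, then the $\lambda$-average of $\ell$ over $B(z,r)$ is bounded. By Jensen's inequality, \eqref{eq:jensen} then yields $1\ge c_\eps\Lambda(z,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The bound \eqref{eq:explow} follows from \eqref{eq:twice} with $t=|x-y|$, (L3), Lemma~\ref{lem:harnack} and \eqref{eq:GV}. It does not use \eqref{eq:ext}.

By Proposition~\ref{prop:upper} and \eqref{eq:GV}, $\hG(x,y)\le C\psi(x,r)\psi(y,r)G(x,y)$ for $r=|x-y|$. So for \eqref{eq:expup} it suffices to prove that $\psi(x,r)\le Ce^{-c\Lambda(x,r)}$. For $k\in\mathbb Z$ let
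$$r_k=2^{-k}r,\qquad b_k=\sup_{B(x,r_k)}\psi(\cdot,r),\qquad\Theta_k=\sum_{0\le i\le k}\theta(x,r_i),$$
so that $\Theta_k=0$ for $k<0$. Choose $\eps>0$ with $C_1\eps\,e\sum_{n\ge0}2^{-n\beta/2}\le1$.

Let $w\in D\cap B(x,r_k)$ and $0\le j\le k$. For $i\le k$ we have $\theta(w,2r_i)\ge c\theta(x,r_i)$. Hence $\Lambda(w,r_j)\ge c(\Theta_k-\Theta_{j-1}-C_0)$ by \eqref{eq:scales} and \eqref{eq:theta}. By Lemma~\ref{lem:qual} there is a constant $N>0$ such that $\Theta_k-\Theta_{j-1}\ge N$ implies $\psi(w,r_j)\le\eps$. In this case Lemma~\ref{lem:sub} gives
\begin{equation}\label{eq:rec}
b_k\le C_1\eps\sum_{n\ge0}2^{-n\beta}\,b_{j-n-1}.
\end{equation}
Choose $a>0$ with $a(N+C_0)\le1$ and $e^{aC_0}\le2^{\beta/2}$. We show by induction on $k$ that $b_k\le e^{1-a\Theta_k}$. This is trivial if $\Theta_k<N$. Otherwise let $j$ be the largest index with $\Theta_k-\Theta_{j-1}\ge N$. By \eqref{eq:theta}, $\Theta_{j-n-1}\ge\Theta_k-(N+C_0)-nC_0$. So \eqref{eq:rec} and the induction hypothesis give
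$$b_k\le C_1\eps\sum_{n\ge0}2^{-n\beta}\,e\,2^{n\beta/2}\,e^{1-a\Theta_k}\le e^{1-a\Theta_k}.$$
Since $\psi(x,r)\le b_k$ for all $k$, we conclude by letting $k\to\infty$ and using \eqref{eq:scales}.
\end{proof}

\section{Smooth boundaries and corners}\label{sec:smooth}

Let $\omega$ be a continuous, increasing and concave function on $[0,\infty)$ with $\omega(0)=0$. A bounded domain is \emph{of class $C^{1,\omega}$} if near each boundary point, in suitable coordinates $y=(\tilde y,y_d)$, it has the form $\{y_d>\Phi(\tilde y)\}$ with $|\nabla\Phi(a)-\nabla\Phi(b)|\le C\omega(|a-b|)$.

\begin{theorem}\label{thm:omega}
We have $\hG_D\approx G_D$ for every bounded $C^{1,\omega}$ domain $D\subset\Rd$ if and only if
\begin{equation}\label{eq:dini}
\int_0^1\omega(t)^{1+\alpha}\,\frac{dt}t<\infty.
\end{equation}
\end{theorem}

For example, if $\omega(t)=(\log(1/t))^{-p}$ near $0$, then the condition is $p>1/(1+\alpha)$. The choice $\omega(t)=t$ recovers the comparability proved in \cite{SD}. We prove the theorem after the following lemma.

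\begin{lemma}\label{lem:flat}
Let $D$ be of class $C^{1,\omega}$. There are $t_0>0$ and $C_2\ge1$ such that the following hold for $t\le t_0$ and $w\in D$.
\begin{itemize}
\item[(a)] If $z\in D\setminus D_w$ and $|z-w|\le t$, then $\delta(w)\vee\delta(z)\le C_2t\omega(t)$.
\item[(b)] If $t\omega(t)\le\ell\le t$ and $\delta(w)\le C_2\ell$, then $m(w,\ell)\approx(\ell/t)^{\alpha/2}m(w,t)$.
\end{itemize}
Moreover, for all $x\in D$ and $0<\ell\le R$,
\begin{equation}\label{eq:layerint}
\int_{\{\delta\le C_2\ell\}}G(x,w)\,\ell^{-\alpha}m(w,\ell)\,dw\le Cs(x).
\end{equation}
\end{lemma}

\begin{proof}
(a) The segment $[w,z]$ meets $\partial D$, so it lies in one coordinate patch. Parametrize it by $[0,1]$. The function $y_d-\Phi(\tilde y)$ has a nonpositive minimum at an interior point of the segment, where its derivative vanishes. So the derivative is at most $Ct\omega(t)$ in absolute value on the whole segment. The same bound then holds for the values at $w$ and $z$, and these dominate $\delta(w)$ and $\delta(z)$.

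(b) Let $Q$ be a boundary point nearest to $w$ and $\mathbf n$ the inner normal at $Q$. In $B(Q,2t)$ the boundary lies within distance $C_3\ell$ of the tangent plane at $Q$. If $\ell\ge t/(16C_3)$, the claim follows from the doubling property of $m$. Otherwise let $z=Q+2C_3\ell\,\mathbf n$. The set $D\cap B(z,t)$ contains a ball of radius $t/4$ in which $z$ has depth $C_3\ell$. It is contained in a slab of width at most $3t$ in which $z$ has depth $3C_3\ell$. By \eqref{eq:getoor} and Lemma~\ref{lem:surv}, $h(z,t)\approx(\ell/t)^{\alpha/2}$. Since $m(w,\ell)\approx s(z)\approx h(z,t)m(w,t)$, we get (b).

Fix a small $\xi$. If $t$ is so small that $\omega(t)\le\xi$, and $\delta(w)\le C_2\xi t$, then (b) gives $m(w,\xi t)\le\xi^{\alpha/4}m(w,t)$. By iteration,
$$m(w,\ell)\le C(\ell/t)^{\alpha/4}m(w,t)\qquad\text{for }\delta(w)\le C_2\ell,\quad\ell\le t\le R.$$
The ball $B(x,\ell)$ contributes at most $Ch(x,\ell)m(x,\ell)\le Cs(x)$ to \eqref{eq:layerint}. In the region of integration we have $\ell^{-\alpha}\le C\kappa$, and $G\kappa\le1$. So for $t=2^k\ell\le R$ the annulus $\{t\le|w-x|<2t\}$ contributes at most
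$$C2^{-k\alpha/4}m(x,t)\,G(\kappa\1_{B(x,t)^c})(x)\le C2^{-k\alpha/4}m(x,t)\,\PP_x(\tau_{B(x,t)}<\tau_D).$$
By Lemma~\ref{lem:surv} and \eqref{eq:shm} this is at most $C2^{-k\alpha/4}s(x)$. We sum over $k\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Let $t_j=2^{-j}$, $\omega_j=\omega(t_j)$ and $\ell_j=t_j\omega_j$. Condition \eqref{eq:dini} means that $\sum_{j\geq 0}\omega_j^{1+\alpha}<\infty$. By Theorem~\ref{thm:john} we only have to decide whether $\Lambda$ is bounded.

\emph{Sufficiency.} Fix $j_0$ with $t_{j_0}\le t_0$ and $\omega_{j_0}\le1$. For $j\ge j_0$ let $K_j$ be the part of $K$ where $t_j/2<|z-w|\le t_j$. The remaining part $K'$ is bounded, so $GK's\le CG1=Cs$. By Lemma~\ref{lem:flat}(a), $K_j(w,z)=0$ unless both points lie in the layer $\{\delta\le C_2\ell_j\}$. This layer meets $B(w,t_j)$ in a set of measure at most $C\ell_jt_j^{d-1}$. For such $w$ and $z$, Lemma~\ref{lem:flat}(b) gives
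\begin{equation}\label{eq:along}
m(z,\ell_j)\approx\omega_j^{\alpha/2}m(z,t_j)\approx\omega_j^{\alpha/2}m(w,t_j)\approx m(w,\ell_j).
\end{equation}
Since $s(z)\le m(z,\ell_j)$, for $w$ in the layer we obtain
$$K_js(w)\le Ct_j^{-\alpha}\omega_j\,m(w,\ell_j)=C\omega_j^{1+\alpha}\,\ell_j^{-\alpha}m(w,\ell_j).$$
By \eqref{eq:layerint}, $GK_js\le C\omega_j^{1+\alpha}s$. Hence $\Lambda\le C+C\sum_{j\ge j_0}\omega_j^{1+\alpha}$.

\emph{Necessity.} Take $\chi\in C_c^\infty((1,3/2))$ with $0\le\chi\le1$ and $\chi(5/4)=1$, and let
$$\Phi(\tilde y)=\sum_{j\ge1}\ell_j\,\chi(|\tilde y|/t_j).$$
The terms have disjoint supports, so $|\nabla\Phi(a)|\le C\omega(|a|)$ and $|\nabla^2\Phi(a)|\le C\omega(|a|)/|a|$. Since $\omega(t)/t$ is nonincreasing, it follows that $|\nabla\Phi(a)-\nabla\Phi(b)|\le C\omega(|a-b|)$. Let $D$ be a bounded domain which coincides with $\{y_d>\Phi(\tilde y)\}$ near $0$ and is smooth elsewhere. For large $j$ consider
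$$E_j=B\big((\tilde0,\ell_j/2),\ell_j/4\big),\qquad Y_j=\{z:1.6\,t_j<|\tilde z|<1.9\,t_j,\ \ \ell_j/2<z_d<\ell_j\}.$$
Both sets lie in $D$, $\delta\approx\ell_j$ on them, and $|Y_j|\approx t_j^d\omega_j$. Every segment from $E_j$ to $Y_j$ stays below height $\ell_j$ and crosses the cylinder $\{|\tilde y|=5t_j/4\}$, on which $\Phi=\ell_j$. So $K(w,z)=\nu(z-w)\approx t_j^{-d-\alpha}$ on $E_j\times Y_j$.

Let $x=(\tilde0,x_d)$ with $0<x_d\le\ell_j$. By \eqref{eq:GV} and \eqref{eq:shm}, $G\1_{E_j}(x)\ge c\ell_j^\alpha s(x)/m(x,\ell_j)$. As in \eqref{eq:along}, $s\approx m(x,\ell_j)$ on $Y_j$. The sets $Y_j$ are disjoint. Summing over large $j$ with $\ell_j\ge x_d$, we get
$$\Lambda(x)\ge c\sum_j\ell_j^\alpha\,t_j^{-d-\alpha}\,|Y_j|\ge c\sum_j\omega_j^{1+\alpha}.$$
If \eqref{eq:dini} fails, the right-hand side tends to infinity as $x_d\to0$.
\end{proof}

\begin{corollary}\label{cor:corner}
Suppose that a bounded Lipschitz domain $D$ coincides near $Q\in\partial D$ with a nonconvex cone with vertex $Q$. Then there is $p>0$ such that
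$$\hG_D(x,y)\le C\Big(\frac{|x-Q|}{|x-y|}\Big)^pG_D(x,y),\qquad x,y\in D,\quad x\ne y.$$
In particular, for a Lipschitz polygon or polyhedron, $\hG_D\approx G_D$ if and only if $D$ is convex.
\end{corollary}

\begin{proof}
Let $Q=0$. Near $0$ the domain is the region above a graph, and it contains two points whose segment leaves it. Lowering this segment slightly, we make it meet the interior of $D^c$ while its ends stay in $D$. So there are balls $B'$ and $B''$, with closures in the cone, such that every segment from $B'$ to $B''$ leaves the cone. After scaling we may assume that they lie in $B(0,1/2)$. For small $t\ge2|x|$, the balls $tB'$ and $tB''$ lie in $D\cap B(x,t)$, and $s\approx m(x,t)$ on them. Hence $\theta(x,t)\ge c$. By \eqref{eq:scales}, $\Lambda(x,r)\ge c\log(r/|x|)-C$ for $r\le R$, and we apply \eqref{eq:expup}.

A polyhedral domain is a cone near each boundary point. If all these cones are convex, then the domain is convex, by Tietze's theorem on locally convex sets.
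\end{proof}

\section{Two counterexamples}\label{sec:ex}

Both examples are planar and work for every $\alpha\in(0,2)$.

\subsection{Failure of factorization}

The first example shows that \eqref{eq:vis} cannot be removed from Theorem~\ref{thm:sharp}, since \eqref{eq:sharp2} implies a product formula for distant points. The domain has two winding tips, which see each other along a narrow straight channel but see little else.

\begin{theorem}\label{thm:horn}
There is a bi-Lipschitz image $D\subset\R^2$ of a square, in particular a uniform domain, for which no function $\phi:D\to(0,\infty)$ satisfies $\hG_D(x,y)\approx\phi(x)\phi(y)$ for $|x-y|\ge1$.
\end{theorem}

\begin{proof}
Let $t_n=2^{-2^n}$, $n\ge0$. Define a continuous function $g$ on $(0,1]$ as follows: $g=1/2$ on $[1/2,1]$, and for $n\ge1$, $g=t_n$ on $[t_n,t_{n-1}/2]$ and $g$ is affine on $[t_{n-1}/2,t_{n-1}]$. Then $g$ is Lipschitz and nondecreasing, and $g(t)\le t$. For $\eps\in(0,1)$, to be chosen later, and $0<t\le1$ let
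$$a(t)=\eps\max\{t\sin^2(\pi\log_2t),\,g(t)\},\qquad b(t)=\eps\max\{t\cos^2(\pi\log_2t),\,g(t)\}.$$
Extend $a$ and $b$ to $(0,2)$ by symmetry about $t=1$, and put
$$D=\{(t,u):0<t<2,\ -a(t)<u<b(t)\}.$$
The functions $a,b$ are Lipschitz and $a+b\approx t\wedge(2-t)$. So the map which is affine on each vertical segment sends the square $\{|u|<t\wedge(2-t)\}$ onto $D$ in a bi-Lipschitz way. In Steps 1 and 2 the constants $C$ do not depend on $\eps$.

\emph{Step 1.} We claim that if $[w,z]\subset D$, $w_1\le1/16$ and $z_1\ge4w_1$, then the slope of $[w,z]$ is at most $C(w_1/z_1)^{1/2}$ in absolute value. At the points $t=2^{-k/2}$ we have $a=\eps g$ for even $k$ and $b=\eps g$ for odd $k$. An interval $[r/4,r]\subset[w_1,z_1\wedge1]$ contains three consecutive such points. The constraints at these points bound the absolute value of the slope by $Cg(r)/r$. Choose $n\ge1$ with $t_n/8<w_1\le t_{n-1}/8$, and take $r=z_1\wedge(t_{n-1}/2)$. Then $g(r)\le t_n$. Since $t_n/t_{n-1}=t_n^{1/2}$ and $z_1<2$,
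$$g(r)/r\le C\max\{w_1/z_1,\,w_1^{1/2}\}\le C(w_1/z_1)^{1/2}.$$

\emph{Step 2.} Let $B_0$ be a small disc about $(3/2,0)$ with closure in $D$, let $q=\hG\1_{B_0}$, and put $p=\alpha+1/4$. We claim that for small $\eps$,
\begin{equation}\label{eq:decay}
q(x)\le C\,x_1^p\,\sup q,\qquad x\in D.
\end{equation}
Fix $\xi>0$ and let $N=\sup_{x\in D}q(x)/(x_1+\xi)^p<\infty$. Consider $x\in D$ with $t=x_1\le1/32$, and let $\tau=\tau_{B(x,t/2)}$. The set $D\cap B(x,t/2)$ lies in a strip of width $4\eps t$. By \eqref{eq:getoor} and Lemma~\ref{lem:surv}, $\E_x[\sigma_D\wedge\tau]\le C(\eps t)^\alpha$ and $\PP_x(\tau<\sigma_D)\le C\eps^\alpha$. By Step 1, permitted jumps from $B(x,t/2)$ to $\{6\cdot2^kt\le z_1<12\cdot2^kt\}$, $k\ge0$, have intensity at most $C(2^kt)^{-\alpha}2^{-k/2}$. Therefore
$$q(x)=\E_x[\tau<\sigma_D;q(X_\tau)]\le C\eps^\alpha N(t+\xi)^p\Big(1+\sum_{k\ge0}2^{k(p-\alpha-1/2)}\Big).$$
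We fix $\eps$ so small that the right-hand side is at most $N(t+\xi)^p/2$. Then $N\le\max\{N/2,\,32^p\sup q\}$. Letting $\xi\to0$ we get \eqref{eq:decay}.

\emph{Step 3.} Let $x^n=(2t_n,0)$ and $y^n=(2-2t_n,0)$ for large $n$. The rectangle $(t_n,2-t_n)\times(-\eps t_n,\eps t_n)$ is a convex subset of $D$. Applying \eqref{eq:onejump} in this rectangle, we get $\hG(x^n,y^n)\ge ct_n^{2\alpha}$.

Suppose that $\phi$ exists. By Lemma~\ref{lem:harnack} it is bounded below on $B_0$, so $\phi(x^n)\le Cq(x^n)\le Ct_n^p$. By the symmetry of $D$, also $\phi(y^n)\le Ct_n^p$. Hence $t_n^{2\alpha}\le Ct_n^{2\alpha+1/2}$ for all large $n$, a contradiction.
\end{proof}

\subsection{Failure of the criterion in a cusp}

The second example shows that Theorem~\ref{thm:john} does not extend to all bounded domains.

\begin{proposition}\label{prop:cusp}
Let $D\subset\R^2$ be a bounded domain, smooth except at $0$, such that $D\cap\{y_1<1\}=\{0<y_1<1,\ |y_2|<y_1^2\}$. Then conditions {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm:john} hold, but {\rm(i)} does not.
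\end{proposition}

\begin{proof}
Let $\phi(x)=\delta(x)^{\alpha/2}|x|^\alpha\le C|x|^{2\alpha}$. At the boundary point nearest to $x$ there are inner and outer tangent discs of radius $c|x|^2$. The inner disc and \eqref{eq:getoor} give $\hat s\ge c\phi$. Together with Lemma~\ref{lem:hit} for $T=\tau_D$ and $r=R$, they also give $G\1_{B_0}\ge c\phi$, where $B_0$ is a fixed disc with closure in $D$.

The outer disc shows that $D\cap B(x,|x|^2)$ lies in an annulus with radii comparable to $|x|^2$, whose inner circle is at distance $\delta(x)$ from $x$. The mean exit time of a bounded $C^{1,1}$ domain is comparable to the power $\alpha/2$ of the distance to its boundary \cite{K,CS}. So by scaling, $\E_x\tau_{D\cap B(x,|x|^2)}\le C\phi(x)$. Let $B=B(x,|x|/2)$. The set $D\cap B$ lies in a strip of width $C|x|^2$. Using the strong Markov property at $\tau_{B(x,|x|^2)}$ and Lemma~\ref{lem:surv}, we obtain $\E_x[\tau_D\wedge\tau_B]\le C\phi(x)$.

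Let $0\le f\le1$ and $q=\hG f$. By the L\'evy system and Lemma~\ref{lem:surv},
\begin{equation}\label{eq:boot}
q(x)\le C\phi(x)\Big(\sup_Bf+|x|^{-\alpha}\sup_{B(0,2|x|)}q+\sup_{w\in D\cap B}\int_{D_w\setminus B(0,2|x|)}\frac{q(z)\,dz}{|z|^{2+\alpha}}\Big).
\end{equation}
The same holds for $q=Gf$, with $D$ in place of $D_w$. For $q=s$, which is bounded, it gives $s(x)\le C|x|^\alpha$. Since $\int_D|z|^{-2}dz<\infty$, a second application gives $s\le C\phi$. This proves (ii), and hence (iii).

Now let $q=\hG\1_{B_0}$, so that $q(z)\le s(z)\le C|z|^{2\alpha}$. If $w_1$ is small, a segment in $D$ from $w$ to $\{z_1\ge2w_1\}$ has slope at most $5w_1$ in absolute value. Hence $|D_w|\to0$ as $w\to0$, and the parenthesis in \eqref{eq:boot} tends to $0$ as $x\to0$. Thus $\hG\1_{B_0}(x)/G\1_{B_0}(x)\to0$, and (i) fails.
\end{proof}

\end{document}
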